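# Entropy, tunneling and the viscosity of small magnetic particles at very low temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A viscosity minimum and a saturating escape temperature can both arise from classical activation with a flat distribution of barriers. We prove, however, that slow relaxation with a weak temperature dependence has a minimum cost in entropy in any classical landscape. The result is a sharp inequality between viscosity, susceptibility and entropy, independent of the number of metastable states. Its violation gives a lower bound on the tunneling exponent.

## 1. Introduction

Sappey et al. [1] found that the magnetic viscosity of dilute $\gamma$-Fe$_2$O$_3$ particles has a minimum near 150 mK. They offered two explanations: a barrier distribution rising faster than $1/U^2$ at small $U$, or quantum tunneling of the magnetization [2]. The same group then introduced the residual memory ratio (RMR), a temperature-cycling test which nearly eliminates the distribution [3,4]. The data suggested relaxation times $\tau_0\exp(U/k_BT^*)$, with an escape temperature $T^*$ still near 0.5 K at 60 mK.

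Both the RMR and the earlier $T\ln t$ plot [5] treat each particle as a two-state object. Ferrite particles have disordered surfaces with many metastable states [6], and Ref. [4] left open whether non-rigid or coupled particles could produce the anomalies thermally. Tunneling has been established in molecular crystals through its field resonances (see [7]), but these are largely washed out in polydisperse samples.

Here we answer that question at the level of general rate equations. We first construct a classical particle which shows the anomalies. We then prove an inequality which limits every construction of this kind. For a single relaxation time it reads

$$\tau\le\frac{\tau_0}{8}\exp\Big(\frac{2E_a}{k_BT}+2\sigma+A\Big). \tag{1}$$

Here $E_a$ is the measured Arrhenius slope, $k_B\sigma$ is the equilibrium entropy of the particle, and $A$ is a mean tunneling exponent, equal to zero for classical dynamics. The general form, Eq. (9), applies directly to the viscosity of a polydisperse sample.

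Slowing down by entropy is a known idea, in glasses [8] and in magnetic viscosity [9]. The closest general bounds that we know limit the relaxation time of a network through its number of states and its barrier heights [10,11], which are inaccessible here. To our knowledge, the bound in terms of the entropy and the measured temperature dependence is new.

## 2. Description of the particles

The sample is a collection of independent *units*. A unit may be a rigid particle, a particle with its surface spins, or a group of particles coupled with any strength.

A unit has finitely many states $i$, with energies $E_i\ge0$ measured from the lowest one, degeneracies $g_i\ge1$, and moments $M_i$ along the field. With $\beta=1/k_BT$, put

$$Z=\sum_i g_ie^{-\beta E_i},\qquad \pi_i=\frac{g_ie^{-\beta E_i}}{Z},\qquad u=\beta\langle E\rangle,\qquad \sigma=\ln Z+u .$$

Brackets denote averages over $\pi$. Thus $u$ is the thermal energy in units of $k_BT$, and $\sigma$ is the entropy in units of $k_B$.

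The states are joined by an arbitrary set of links. A link $e$ between $i$ and $j$ is crossed at an energy $B_e\ge\max(E_i,E_j)$, with the rate

$$k_{i\to j}=\frac{\nu_e}{g_i}\,e^{-\beta(B_e-E_i)} . \tag{2}$$

Its equilibrium flux is $c_e=\nu_ee^{-\beta B_e}/Z$ in each direction. Several links may join the same pair. The parameters $E_i,g_i,M_i,B_e,\nu_e$ do not depend on $T$.

We fix an attempt time $\tau_0$, taken as $10^{-10}$ s in numerical estimates, and define

$$A_e=\max\{0,-\ln(\nu_e\tau_0)\}.$$

For incoherent tunneling, $B_e$ is the energy at which the barrier is traversed and $A_e$ is the tunneling exponent. We call a unit *classical* if every $A_e$ vanishes, that is, if every $\nu_e\ge1/\tau_0$. Completely blocked links may be deleted. Each remaining connected piece then counts as a unit with a fixed population.

Let $\mathcal L$ be the relaxation operator, $(\mathcal Lf)_i=\sum_jk_{i\to j}(f_i-f_j)$. It is self-adjoint with respect to $\pi$, and $\langle f\mathcal Lf\rangle=\sum_ec_e(\nabla_ef)^2$, where $\nabla_ef$ is the difference of $f$ across $e$. By the fluctuation-dissipation theorem, the response to a small field step applied in equilibrium is

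$$\chi_0(t)=\beta\langle M(1-e^{-t\mathcal L})M\rangle .$$

The viscosity per unit field is $S_0=\partial\chi_0/\partial\ln t$. We shall use the time averages

$$\chi(t)=\int_0^\infty e^{-y}\chi_0(yt)\,dy,\qquad S(t)=\int_0^\infty e^{-y}S_0(yt)\,dy=\frac{\partial\chi}{\partial\ln t}. \tag{3}$$

Both follow from the measured curve, and $S=S_0$ for a logarithmic relaxation.

## 3. Classical behavior that imitates tunneling

We use a fluctuating barrier, as in the theory of rate processes with dynamical disorder [12]. A moment $s\mu$, with $s=\pm1$, is accompanied by an internal variable $x$ taking finitely many values. All states have zero energy in zero field.

The variable $x$ moves over classical links with zero barrier, independently of $s$. Its relaxation operator $R$ has a gap of at least $\gamma=2K/\tau_0$, with $K\ge1$. The moment reverses over a barrier $U(x)\ge0$, at the rate $w(x)(1-s\xi)$, where

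$$w(x)=\tau_0^{-1}e^{-\beta U(x)},\qquad \xi=\tanh\beta\mu H .$$

This unit is classical and obeys detailed balance. A bar will denote the uniform average over $x$, with $\|\rho\|^2=\overline{\rho^2}$.

*The unit behaves as a two-state particle whose relaxation rate $\lambda(T)$ satisfies*

$$\frac{\Gamma}{1+2/K}\le\lambda\le\Gamma,\qquad \Gamma=2\bar w . \tag{4}$$

*More precisely, start both objects in equilibrium and apply any sequence of stages of constant $T$ and $H$, with durations $t_k$. Their final moments differ by at most*

$$\mu\,\max|\xi|\;\sum_k\sqrt{\tau_0/Kt_k}\,. \tag{5}$$

To prove this, note that $x$ stays uniformly distributed. The mean $\rho(x)$ of $s$ at given $x$ then obeys

$$\dot\rho=-Q(\rho-\xi),\qquad Q=R+2w .$$

Let $\lambda$ be the lowest eigenvalue of $Q$. The constant trial function gives $\lambda\le\Gamma$. For any $\rho=\bar\rho+\rho'$ we have

$$D\equiv\overline{\rho\, Q\rho}\ \ge\ 2\,\overline{w\rho^2}+\gamma\|\rho'\|^2 .$$

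Since $w\le1/\tau_0$, the triangle and Cauchy-Schwarz inequalities give

$$\sqrt\Gamma\,|\bar\rho|\le\big(2\,\overline{w\rho^2}\big)^{1/2}+(2/\tau_0)^{1/2}\|\rho'\|\le\sqrt{D(1+1/K)} .$$

Also $\|\rho'\|^2\le D/\gamma\le D/K\Gamma$. Hence $\|\rho\|^2\le D(1+2/K)/\Gamma$, which proves Eq. (4).

For the normalized lowest eigenvector $\phi$, the bound on $\rho'$ gives $1-(\bar\phi)^2\le\lambda/\gamma$. The left side is the squared norm of the part of the constant function $1$ orthogonal to $\phi$. Therefore

$$\|(e^{-tQ}-e^{-\lambda t})1\|\le e^{-\lambda t}\sqrt{\lambda/\gamma}\le(2e\gamma t)^{-1/2}.$$

The two-state particle obeys $\dot\rho_0=-\lambda(\rho_0-\xi)$. During one stage, the difference $\epsilon=\rho-\rho_0$ becomes

$$e^{-tQ}\epsilon+(\rho_0-\xi)(e^{-tQ}-e^{-\lambda t})1 .$$

The operator $e^{-tQ}$ is a contraction, and $|\rho_0-\xi|\le2\max|\xi|$. Summing over the stages gives Eq. (5). For stages of 100 s, the error per stage is at most $10^{-6}$ of the largest equilibrium moment.

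Now let $x$ consist of $N$ two-valued surface variables, each flipping at the rate $K/\tau_0$. Let each contribute either $0$ or $2\kappa$ to the barrier, whose mean is then $U=N\kappa$. The average in Eq. (4) factorizes:

$$\Gamma=\frac2{\tau_0}\,e^{-U/k_BT^*},\qquad \frac{\kappa}{k_BT^*}=a\equiv\ln\frac{2}{1+e^{-2\beta\kappa}} . \tag{6}$$

The escape temperature is independent of size. It satisfies $T^*/T\to1$ at high temperature and saturates at $T^*(0)=\kappa/(k_B\ln2)$. These are the features expected of tunneling [2]. By Eq. (5), for $K\gg1$ an RMR experiment returns this same $T^*(T)$.

Take a flat distribution of $U$ and $\mu=N\mu_1$, as in [1], with $K\gg1$. Treating $N$ as continuous and substituting $v=aN$, we obtain

$$S_0\propto\beta\int_0^\infty N^2\,\Gamma t\,e^{-\Gamma t}\,dN=\frac{\beta}{a^3}\int_0^\infty v^2\,\frac{2t}{\tau_0}e^{-v}\exp\Big(-\frac{2t}{\tau_0}e^{-v}\Big)dv\ \propto\ \frac{T^{*3}}{T}. \tag{7}$$

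This gives the $T^2$ law of [1] at high temperature. At low temperature it gives the $1/T$ law which has been ascribed to tunneling [13].

With $z=2\beta\kappa$, the extrema of Eq. (7) solve

$$\frac{3z}{1+e^z}-\ln\frac2{1+e^{-z}}=0 . \tag{8}$$

The left side starts at zero and tends to $-\ln2$. Its derivative has the sign of $2-3z/(1+e^{-z})$, which changes once. There is thus a single minimum, at $z\simeq2.38$, or $T_{\min}\simeq0.58\,T^*(0)$.

A minimum at 150 mK corresponds to $T^*(0)\simeq0.26$ K, within a factor of two of the estimate in [3]. We do not offer this as a fit. It shows that the minimum and a saturating $T^*$ together require neither tunneling nor a singular distribution.

## 4. A general bound on thermal relaxation

The model above uses about 40 free variables to reach $\tau=100$ s at low temperature. The following result determines how economical any other landscape can be.

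*For every unit with $S>0$, at every $t$ and $T$,*

$$\boxed{\ \frac{\partial(T\chi)}{\partial T}+u\,(\chi-S)+\Big(\sigma+\frac A2\Big)S\ \ge\ \frac S2\,\ln\Big(\frac{8t}{\tau_0}\,\frac{S}{\chi-S}\Big)\ } \tag{9}$$

*where $A$ is the average of the $A_e$, each link being weighted by its share of the viscosity. The same inequality holds for a whole sample, with $\sigma$ and $A$ averaged over the units with weights $S$, and $u$ with weights $\chi-S$.*

The proof first expresses the temperature derivative through a mean crossing energy. It then shows that low classical links can carry little of the viscosity unless $Z$ is large.

**The temperature derivative.** Put $f=(1+t\mathcal L)^{-1}M$ and $h=M-f=t\mathcal Lf$. Expanding Eq. (3) in eigenvectors of $\mathcal L$ gives

$$V\equiv k_BTS=t\sum_ec_e(\nabla_ef)^2,\qquad W\equiv k_BT(\chi-S)=\langle h^2\rangle .$$

The share of link $e$ in the viscosity is $q_e=tc_e(\nabla_ef)^2/V$. We set $A=\sum q_eA_e$ and $b=\sum q_e\beta B_e$.

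The sum $G=V+W=k_BT\chi$ has the variational form

$$G=\min_\varphi\Big[\sum_i\pi_i(M_i-\varphi_i)^2+t\sum_ec_e(\nabla_e\varphi)^2\Big],$$

with the minimum at $\varphi=f$. We may therefore differentiate at fixed $f$. Since $T\partial_T\pi_i=\pi_i(\beta E_i-u)$ and $T\partial_Tc_e=c_e(\beta B_e-u)$,

$$T\partial_TG=\langle\beta Eh^2\rangle+bV-uG\ \ge\ bV-uG . \tag{10}$$

This step is a version of Tolman's interpretation of the activation energy [14].

**A bound on the currents.** Give each link the current $j_e=tc_e|\nabla_ef|$, directed towards smaller $f$. The net current leaving state $i$ is $\pi_ih_i$. We claim that

$$\sum_ej_e^2\,e^{-\beta B_e}\le ZW/8 . \tag{11}$$

Number the $n$ states so that $f_1\ge\dots\ge f_n$. All currents then run forward. The total current through the cut between $k$ and $k+1$ is

$$J_k=\sum_{i\le k}\pi_ih_i,\qquad J_0=J_n=0 .$$

The links leaving state $i$ all cross cut $i$, so their $j_e^2$ sum to at most $J_i^2$. For the links arriving at $i$, the sum is at most $J_{i-1}^2$. Moreover, a link between $i$ and $j$ has $e^{-\beta B_e}/Z\le(\pi_i+\pi_j)/2$. Hence

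$$\frac1Z\sum_ej_e^2e^{-\beta B_e}\le\frac12\sum_{k=1}^{n-1}(\pi_k+\pi_{k+1})J_k^2 . \tag{12}$$

We bound the right side by the standard ground-state substitution. Let $y_k=\sum_{i\le k}\pi_i$ and $p_k=y_k(1-y_k)\le1/4$. Then

$$(J_i-J_{i-1})^2\ge(p_i-p_{i-1})\Big(\frac{J_i^2}{p_i}-\frac{J_{i-1}^2}{p_{i-1}}\Big).$$

For $1<i<n$ this is the inequality of the arithmetic and geometric means. For $i=1$ and $i=n$ it is an equality, with $J_k^2/p_k$ read as zero at $k=0,n$.

Divide by $\pi_i$, use $(p_i-p_{i-1})/\pi_i=1-y_i-y_{i-1}$, and sum by parts:

$$W=\sum_i\frac{(J_i-J_{i-1})^2}{\pi_i}\ge\sum_{k=1}^{n-1}(\pi_k+\pi_{k+1})\frac{J_k^2}{p_k}\ge4\sum_{k=1}^{n-1}(\pi_k+\pi_{k+1})J_k^2 .$$

With Eq. (12) this proves Eq. (11). The number of states and the connectivity have dropped out.

**End of the proof.** By definition,

$$j_e^2=tc_eVq_e\ge\frac{tV}{\tau_0Z}\,q_e\,e^{-A_e-\beta B_e}.$$

Jensen's inequality and Eq. (11) then give

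$$e^{-A-2b}\le\sum_eq_e\,e^{-A_e-2\beta B_e}\le\frac{Z^2\tau_0W}{8tV}. \tag{13}$$

Solve for $b$, insert the result in Eq. (10), and use $\ln Z=\sigma-u$:

$$T\partial_TG+uW+\Big(\sigma+\frac A2\Big)V\ge\frac V2\ln\frac{8tV}{\tau_0W}.$$

Division by $k_BT$ gives Eq. (9) for one unit. For a sample of units $\alpha$, the left sides add. The right sides combine by the log-sum inequality,

$$\sum_\alpha V_\alpha\ln\frac{V_\alpha}{W_\alpha}\ge\Big(\sum_\alpha V_\alpha\Big)\ln\frac{\sum_\alpha V_\alpha}{\sum_\alpha W_\alpha}.$$

This completes the proof.

**A single relaxation time.** Suppose that $\chi_0=(C/T)(1-e^{-t/\tau})$ with constant $C$, and let $E_a=d\ln\tau/d\beta$. Then $S/(\chi-S)=\tau/t$ and $\partial_T(T\chi)=\beta E_aS$. Equation (9) becomes

$$\beta E_a+\sigma+\frac A2+\frac t\tau\,u\ge\frac12\ln\frac{8\tau}{\tau_0}. \tag{14}$$

The limit $t/\tau\to0$ is Eq. (1).

**Optimality.** Take two states with $E_i=0$ and $g_i=1$, joined by a link with $B=0$ and any exponent $A$. Then $\tau=\tau_0e^A/2$, $\sigma=\ln2$ and $E_a=u=0$. Equation (9) is an equality at all $t$. The constant 8 is therefore optimal, and the bound recovers the exponent of an ideal tunneling doublet exactly.

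The coefficients of the activation, entropy and tunneling terms are also optimal. Join two wells of zero energy and degeneracy $g$ by a chain of $\ell=\lceil\delta ge^{\beta B}\rceil$ links, where $0<\delta\le1$. Give all links the energy $B$ and the exponent $A$. Give the intermediate states the energy $B$ and degeneracy one. Then $Z\le(2+\delta)g$ and $u\le\delta\beta B/2$.

A trial function running linearly from $1$ to $-1$ along the chain bounds the slowest nonzero rate:

$$\lambda\le\frac{2e^{-A-\beta B}}{\tau_0\,g\ell}.$$

Choose $M$ to be the corresponding eigenvector at the working temperature, so that $W/V=\lambda t$. By the equality in Eq. (10), the two sides of Eq. (9), divided by $S$, differ by at most

$$\ln(1+\delta/2)+\tfrac12\ln(1/\delta)+\beta B\lambda t .$$

For $\delta=1$ and $t\to0$ this is $\ln(3/2)$, however large $\beta B$, $g$ and $A$ are. For $\delta=1/(1+\beta B)$ it grows only logarithmically in $\beta B$. In that case the activation, entropy and tunneling terms equal $\beta B$, $\ln g$ and $A/2$ up to bounded corrections. The bound is thus attained to leading order for every proportion of the three mechanisms.

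**Using data at higher temperatures.** The factor 2 multiplying $E_a$ in Eq. (1) comes from long plateaus such as this chain. It can be reduced if $Z$ is also known at a temperature $T/\theta$, with $0\le\theta<1$.

Since $\langle h\rangle=0$, Cauchy-Schwarz gives $J_k^2\le W/4$. Assigning each link to the state that it leaves, we get $\sum_e j_e^2e^{-\theta\beta B_e}\le Z(T/\theta)W/4$. Using this in place of Eq. (11) yields, for one unit,

$$(1+\theta)\Big[\frac{\partial(T\chi)}{\partial T}+u\chi\Big]+\big[A+\ln Z(T)+\ln Z(T/\theta)\big]S\ge S\ln\Big(\frac{4t}{\tau_0}\frac S{\chi-S}\Big). \tag{15}$$

For classical symmetric two-state particles and $\theta=0$, this is a rigorous one-sided form of the relation $\partial_T(T\chi)\simeq S\ln(t/\tau_0)$ that follows from $T\ln t$ scaling [5].

## 5. Discussion

The two explanations of [1] must be joined by a third, in which entropy slows the reversal. Section 3 shows that low-field temperature cycling cannot separate it from tunneling. Equation (9) identifies the additional information that can.

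Consider first the escape temperature deduced from an RMR experiment, and put $\eta=d\ln T^*/d\ln T$. For a unit with a single time $\tau=\tau_0e^{U/k_BT^*}$, we have $\beta E_a=\eta\ln(\tau/\tau_0)$. Equation (1) then requires of any classical explanation that

$$\sigma\ge\Big(\frac12-\eta\Big)\ln\frac\tau{\tau_0}+\frac12\ln8 . \tag{16}$$

A flat $T^*$ at $\tau=100$ s needs $\sigma\ge14.8$. Each relaxing unit must therefore retain more than 21 bits of entropy at the temperature of the measurement. This amount is essentially sufficient: a barrier-free chain of $n$ states has $\sigma=\ln n$ and $\tau\ge n^2\tau_0/\pi^2$, so its entropy exceeds the bound by less than 0.11.

For comparison, the Curie term in [1] was equated to 0.5% of the material in clusters of ten spins. A 6.3 nm particle holds about 4800 iron ions, and thus about 2.4 such clusters. If they are rigid, each has at most $\ln51$ of entropy, for a total below 10. This rough estimate speaks against an entropic explanation based on average particles. It does not exclude rare particles or non-magnetic variables.

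For a broad spectrum of relaxation times, put $r=S/\chi$. Equation (9) gives

$$A\ge\ln\Big(\frac{8t}{\tau_0}\frac r{1-r}\Big)-2\sigma-\frac2r\Big[\frac{\partial\ln(T\chi)}{\partial\ln T}+(1-r)u\Big]. \tag{17}$$

A positive right side excludes all classical networks at once, whatever their barrier distribution. As an illustration, take $r=0.01$, $t=100$ s and $\sigma=\ln2$. Classical dynamics then requires $\partial\ln(T\chi)/\partial\ln T+u\ge0.11$, whereas an exact Curie law with $u=0$ implies $A\ge23$.

The weighted averages can be bounded by bulk quantities. If the moments within each unit span at most $2\mu$, each unit has $\chi\le\beta\mu^2$ and $S\le\beta\mu^2/4$. The two thermodynamic terms of Eq. (9) then total at most $\beta\mu^2\sum_\alpha(u_\alpha+\sigma_\alpha/4)$. This involves only the thermal energy and the entropy of the whole sample, including any residual entropy.

The test has three limits. It assumes linear response from equilibrium of the unblocked degrees of freedom. It is informative only when the entropy per unit is below about $15\,k_B$, which favors dilute samples. Finally, $A>0$ proves that some elementary step has a prefactor of at most $e^{-A}/\tau_0$. Tunneling is the natural cause, but an extremely weak coupling to the heat bath would have the same signature.

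The data of [1,3,4] do not include the entropy, so we do not claim to have settled the case of that sample. Measurements of its absolute susceptibility, thermal energy and entropy between 60 mK and a few kelvin, with a bound on $\mu$, would allow Eq. (17) to be applied.
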